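\documentclass{amsart}

\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathbb{M}}

\title{A short proof of the one-variable theorem for SOP$_{1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, starting from the definition, of Nicholas Ramsey's theorem that every theory with SOP$_{1}$ has a formula in a single free variable with SOP$_{1}$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof that SOP$_{1}$ can be detected by formulas with one free variable. The property comes from work of D\v{z}amonja and Shelah \cite{DS}. The theories without it were characterized through independent amalgamation by Chernikov and Ramsey \cite{CR}, and they are the setting for Kaplan and Ramsey's theory of Kim-independence \cite{KR}. By theorems of Mutchnik \cite{Mut} and Chernikov \cite{Che}, they are now known to coincide with the NSOP$_{2}$ theories and with the NSOP$_{3}$ theories.

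The one-variable theorem is due to Ramsey \cite[Theorem 2.7]{Ram}. His proof takes an array witnessing SOP$_{1}$ for $\varphi(x,y;z)$ and, assuming that no formula in $y$ has SOP$_{1}$, finds a value $b$ of $y$ that can be named without destroying the array. This $b$ is the limit of an infinite sequence of approximations, each of which requires an amalgamation of types and a new extraction of indiscernibles. The amalgamation lemma, in turn, depends on an array with additional indiscernibility and on a two-formula criterion for SOP$_{1}$ from \cite{KR}. The theorem also follows from the one-variable theorem for SOP$_{2}$ \cite[Corollary 4.11]{CR}, but this route needs Mutchnik's much deeper result. For recent work on $n$-variable theorems for dividing lines given by consistency-inconsistency configurations, see \cite{Kim}.

We also begin with an array, but we do not ask it to survive the naming of $b$. Instead we build finite SOP$_{1}$ trees in the fiber over $b$, by induction on their height. The existence of such a tree is a first-order condition on $b$, and if the induction gets stuck, the formula in $y$ which says so yields an array in the variables $y$. This one induction replaces the amalgamation lemma, the approximations, and the passage from arrays back to trees. The finite trees, and the way we join them, are adapted from the rank of Shelah and Usvyatsov \cite[Section 2]{SU}. Measuring height fiber by fiber is also the idea of Johnson's proof \cite[Section 2]{Joh} of Lachlan's one-variable theorem for the strict order property \cite{Lac}. We quote no results about SOP$_{1}$.

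\section{The proof}

We work in a monster model $\M$ of a complete theory $T$. Tuples are finite and may be empty, and $\M^{x}$ is the set of possible values of the tuple of variables $x$. Concatenation of binary sequences is written as juxtaposition. ``Almost all'' means all but finitely many. In the following definition $\varphi$ has no parameters; this loses nothing, since parameters can be appended to each of the tuples involved.

\begin{defn}
Let $\varphi(x;z)$ be a formula.
\begin{enumerate}
\item $\varphi$ has \emph{SOP$_{1}$} if there are tuples $(a_{\eta})_{\eta \in 2^{<\omega}}$ such that $\{\varphi(x;a_{\eta|l}) : l < \omega\}$ is consistent for each $\eta \in 2^{\omega}$, and $\varphi(x;a_{\nu 1}) \wedge \varphi(x;a_{\eta})$ is inconsistent whenever $\nu 0 \unlhd \eta$. The theory $T$ has SOP$_{1}$ if some formula does.
\item An \emph{array} for $\varphi$ is a sequence of pairs $(c_{i},d_{i})_{i<\omega}$ such that
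\begin{enumerate}
\item[(A1)] $c_{i} \equiv_{c_{<i}d_{<i}} d_{i}$ for all $i$;
\item[(A2)] $\{\varphi(x;c_{i}) : i < \omega\}$ is consistent;
\item[(A3)] $\varphi(x;d_{i}) \wedge \varphi(x;c_{j})$ is inconsistent for all $i<j$.
\end{enumerate}
\end{enumerate}
\end{defn}

These are the arrays of \cite[Proposition 2.4]{KR}. The first lemma is the easy direction of that proposition, which goes back to the proof of \cite[Proposition 5.6]{CR}.

\begin{lem}\label{array}
A formula with SOP$_{1}$ has an array.
\end{lem}

\begin{proof}
Let $(a_{\eta})$ witness SOP$_{1}$. By compactness, it is enough to arrange (A2), (A3), and the restriction of (A1) to a given finite set of formulas $\Delta$. Start with $\nu_{0} = \emptyset$. Given $\nu_{i}$, $c_{<i}$ and $d_{<i}$, the pigeonhole principle gives $s<t$ such that
$$
d_{i} := a_{\nu_{i}0^{s}1} \quad \text{and} \quad c_{i} := a_{\nu_{i}0^{t}1}
$$
have the same $\Delta$-type over $c_{<i}d_{<i}$. Put $\nu_{i+1} = \nu_{i}0^{t}1$. The $c_{i}$ lie along a branch, which gives (A2). For $j>i$, the node carrying $c_{j}$ extends $\nu_{i}0^{s}0$, which gives (A3).
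\end{proof}

Now fix a formula $\varphi(x,y;z)$ and let $\pi : \M^{xy} \to \M^{y}$ be the projection. For $c \in \M^{z}$, write
$$
[c] = \varphi(\M;c) \subseteq \M^{xy}, \qquad c^{\perp} = \{c' \in \M^{z} : [c] \cap [c'] = \emptyset\}.
$$
Given $X \subseteq \M^{xy}$ and $Z \subseteq \M^{z}$, let $H_{k}(X,Z)$ be the set of $b \in \M^{y}$ over which there is a \emph{tree of height $k$}, meaning a family of tuples $a_{\eta} \in Z$, indexed by the nonempty $\eta \in 2^{\leq k}$, such that
\begin{enumerate}
\item[(T1)] $b \in \pi(X \cap [a_{\eta|1}] \cap \dots \cap [a_{\eta|k}])$ for each $\eta \in 2^{k}$;
\item[(T2)] $a_{\eta} \in a_{\nu 1}^{\perp}$ whenever $\nu 0 \unlhd \eta$.
\end{enumerate}
In particular, $H_{0}(X,Z) = \pi(X)$. A tree is a finite object, so if $X$ and $Z$ are definable over $e$, then ``$y \in H_{k}(X,Z)$'' and ``$y \in H_{k}(X \cap [z],Z)$'' are formulas over $e$.

\begin{lem}\label{join}
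If $d \in Z$ and $c \in Z \cap d^{\perp}$, then
$$
H_{k}(X \cap [c], Z \cap d^{\perp}) \cap H_{k}(X \cap [d], Z) \subseteq H_{k+1}(X,Z).
$$
\end{lem}

\begin{proof}
Let $(a^{0}_{\eta})$ and $(a^{1}_{\eta})$ be trees showing that $b$ belongs to the first and second sets, respectively. Put $a_{0} = c$, $a_{1} = d$, and $a_{i\eta} = a^{i}_{\eta}$ for $i<2$ and $\eta \neq \emptyset$. Condition (T1) is inherited from the two trees, and so is (T2) for $\nu \neq \emptyset$. For $\nu = \emptyset$, (T2) holds because $c$ and all the $a^{0}_{\eta}$ lie in $d^{\perp}$.
\end{proof}

\begin{lem}\label{main}
Suppose $\varphi(x,y;z)$ has an array in the object variables $(x,y)$, and no formula has an array in the object variables $y$. Then $\varphi(x;y,z)$ has SOP$_{1}$.
\end{lem}

\begin{proof}
Let $(c_{i},d_{i})_{i<\omega}$ be an array for $\varphi$. Conditions (A1)--(A3) are preserved by the usual extraction of indiscernibles, so we may take it to be an indiscernible sequence. Let $G$ be the set of points lying in $[c_{i}]$ for almost all $i$. We prove the following by induction on $k$:
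\begin{enumerate}
\item[$(*)_{k}$] If $X$ and $Z$ are definable over the array and $Z$ contains $c_{i}$ for almost all $i$, then $\pi(X \cap G) \subseteq H_{k}(X,Z)$.
\end{enumerate}
This suffices. By (A2) there is some $b \in \pi(G)$, and taking $X = \M^{xy}$ and $Z = \M^{z}$ gives trees of every height over $b$. Compactness gives such a tree $(a_{\eta})$ indexed by all nonempty $\eta \in 2^{<\omega}$, and then $(b,a_{0\eta})_{\eta \in 2^{<\omega}}$ witnesses SOP$_{1}$ for $\varphi(x;y,z)$.

The case $k=0$ is trivial. Assume $(*)_{k}$, and suppose that $(*)_{k+1}$ fails for $X$ and $Z$. Pick $g \in X \cap G$ with $b := \pi(g) \notin H_{k+1}(X,Z)$. Choose $n$ so large that $X$ and $Z$ are definable over $e := c_{<n}d_{<n}$, and that $c_{i} \in Z$ and $g \in [c_{i}]$ for all $i \geq n$. By (A1), also $d_{n} \in Z$. Let $\psi(y;z)$ be the formula over $e$ which says
$$
y \in H_{k}(X \cap [z], Z) \setminus H_{k+1}(X,Z).
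$$
We apply $(*)_{k}$ twice. First, for $i \geq n$ we have $g \in X \cap [c_{i}] \cap G$, so
\begin{equation}\label{yes}
\models \psi(b;c_{i}) \quad \text{for all } i \geq n.
\end{equation}
Second, let $b' \in \pi(X \cap \bigcap_{i>n}[c_{i}])$. By (A3), $Z \cap d_{n}^{\perp}$ contains $c_{i}$ for all $i>n$, so $b' \in H_{k}(X \cap [c_{n+1}], Z \cap d_{n}^{\perp})$. Hence, by Lemma \ref{join}, if $b'$ lies in $H_{k}(X \cap [d_{n}],Z)$, then it lies in $H_{k+1}(X,Z)$. In other words, $\psi(b';d_{n})$ fails. By compactness, there is $m \geq 1$ such that
\begin{equation}\label{no}
\psi(y;d_{n}) \wedge \chi(y;c_{n+1},\ldots,c_{n+m}) \quad \text{is inconsistent},
\end{equation}
where $\chi(y;w)$, with $w = (w_{1},\ldots,w_{m})$, is the formula over $e$ which says $y \in \pi(X \cap [w_{1}] \cap \dots \cap [w_{m}])$.

Let $\theta(y;v,w,z)$ be $\chi(y;w) \wedge \psi(y;z)$ with the parameters $e$ replaced by variables $v$. Cut the sequence $c_{n},c_{n+1},\ldots$ into consecutive blocks of length $m+1$, and write the $i$th block as $(u_{i},c_{t_{i}})$, where $u_{i}$ lists its first $m$ terms. We check that
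$$
c'_{i} = (e,u_{i},c_{t_{i}}), \qquad d'_{i} = (e,u_{i},d_{t_{i}})
$$
is an array for $\theta$. Condition (A1) holds because $e$, $u_{i}$, $c'_{<i}$ and $d'_{<i}$ consist of terms of the original array with index below $t_{i}$. Condition (A2) holds because $b$ satisfies every $\theta(y;c'_{i})$, by (\ref{yes}) and the choice of $g$. Finally, if $i<j$, the terms of $u_{j}$ have indices above $t_{i}$, so indiscernibility gives $d_{t_{i}}u_{j} \equiv_{e} d_{n}c_{n+1}\ldots c_{n+m}$. By (\ref{no}), $\psi(y;d_{t_{i}}) \wedge \chi(y;u_{j})$ is inconsistent, which gives (A3). Thus $\theta$ has an array in the object variables $y$, a contradiction.
\end{proof}

\begin{thm}
If $T$ has SOP$_{1}$, then some formula $\varphi(x;z)$ in which $x$ is a single variable has SOP$_{1}$.
\end{thm}

\begin{proof}
By Lemma \ref{array}, some formula has an array. Choose one with as few object variables as possible. It has at least one: for a formula $\varphi(z)$ with none, (A2) makes $\varphi(c_{0})$ and $\varphi(c_{1})$ true, and (A1) then makes $\varphi(d_{0})$ true, contrary to (A3). So we may write it as $\varphi(x,y;z)$, with $x$ a single variable and $y$ possibly empty. By minimality, no formula has an array in the object variables $y$. By Lemma \ref{main}, $\varphi(x;y,z)$ has SOP$_{1}$.
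\end{proof}

\begin{rem}
With $y$ empty, Lemma \ref{main} is the converse of Lemma \ref{array}, so the characterization of SOP$_{1}$ by arrays is recovered along the way. Cutting an indiscernible sequence into blocks is a device already used in \cite[Lemma 2.3]{KR} and \cite[Lemma 2.6]{Ram}. There the distinguished pair comes at the start of its block, and the argument passes through the two-formula criterion \cite[Lemma 2.2]{KR}. Putting the pair at the end lets $c'_{i}$ and $d'_{i}$ share $u_{i}$, which is why we obtain an array directly.
\end{rem}

\end{document}
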